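\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{abstract}
Khodorovskiy embedded the rational homology balls $B_n$ in neighborhoods $V_m$ of spheres of self-intersection $m=-n-1$ and, for odd $n$, $m=-4$. We show that every $V_m$ with $m\neq0$ contains infinitely many of the balls $B_{p,q}$, indexed by the solutions of a Markov-type equation. For $m\le-5$ and for $m\ge4$ we determine all the $B_{p,q}$ from which $V_m$ can be built without $3$-handles. For the balls $B_n$ we do this for all $m$. For even $n$ we prove, with no condition on handles, that $B_n$ embeds in $V_m$ if and only if $m=-1\pm n$.
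\end{abstract}

\title{Rational Homology Balls in Neighborhoods of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rational blow-down of Fintushel and Stern \cite{FS} trades a linear plumbing of spheres for a rational homology ball $B_n$ bounded by the lens space $L(n^2,n-1)$. These balls belong to a larger family $B_{p,q}$, with $B_n=B_{n,1}$ and $\partial B_{p,q}=L(p^2,pq-1)$. To reverse the operation in a given $4$-manifold, one must first find such a ball inside it. Throughout, embeddings are smooth and preserve orientation, and a bar denotes the opposite orientation.

Let $V_m$ be the disk bundle over $S^2$ with Euler number $m$. Khodorovskiy \cite{Kh} proved that $B_n\hookrightarrow V_{-n-1}$ for all $n\geq2$, and that $B_n\hookrightarrow V_{-4}$ for odd $n$. This raises the question: which $B_{p,q}$ embed in which $V_m$? In both of her constructions $V_m$ is obtained from $B_n$ by adding one $2$-handle, so both are of the following kind.

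\begin{defn}
An embedding $B_{p,q}\hookrightarrow V_m$ is \emph{without $3$-handles} if $V_m$ is obtained from its image by attaching any number of $1$-handles and $2$-handles.
\end{defn}

We prove three results. The first supplies embeddings for every $m\ne0$.

\begin{thm}\label{thm:exist}
Let $m\neq0$.
\begin{enumerate}
\item Let $a,b\ge1$ be coprime, and let $c$ be an integer with
\begin{equation}\label{eq:markov}
b^2-a^2=m\,c\,(ab-c).
\end{equation}
Then $B_{a,q}\sqcup\overline{B}_{b,q'}\hookrightarrow V_m$, where $qc\equiv b \pmod a$ and $q'c\equiv a\pmod b$. If $b=1$ or $c=\pm1$, then $V_m$ is $B_{a,q}$ with one $2$-handle attached.
\item Let $x_0=x_1=1$ and $x_{j+1}=(m+2)x_j-x_{j-1}$. If $p=|x_j|\geq2$ and $qx_{j-1}\equiv m+2\pmod p$, then $V_m$ is $B_{p,q}$ with one $2$-handle attached.
\end{enumerate}
\end{thm}

The second, which is our main result, is a converse.

\begin{thm}\label{thm:class}
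Let $m\le-5$ or $m\ge4$, and let $p\geq 2$. The following are equivalent.
\begin{enumerate}
\item $B_{p,q}$ embeds in $V_m$ without $3$-handles.
\item $V_m$ is $B_{p,q}$ with one $2$-handle attached.
\item $B_{p,q}$ belongs to one of three families: the balls $B_{a,q}$ of Theorem~\ref{thm:exist}(1) with $b=1$, those with $c=\pm1$, and the balls of Theorem~\ref{thm:exist}(2).
\end{enumerate}
\end{thm}

For the original balls $B_n$ we can treat every $m$, and also arbitrary embeddings.

\begin{thm}\label{thm:bn}
Let $n\ge2$ and $m\in\Z$.
\begin{enumerate}
\item If $n$ is even, then $B_n\hookrightarrow V_m$ if and only if $m=-1\pm n$. More generally, for even $p$ the ball $B_{p,q}$ embeds in $V_m$ for at most two values of $m$.
\item If $n$ is odd, then $B_n\hookrightarrow V_m$ for $m\in\{-1,-4,-1\pm n\}$. Any other $m$ with $B_n\hookrightarrow V_m$ satisfies $k^2m=-1\pm n$ for some integer $k\geq2$.
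\item $B_n$ embeds in $V_m$ without $3$-handles if and only if $m=-1\pm n$, or $m=-4$ and $n$ is odd, or $(n,m)$ is $(3,-1)$ or $(5,1)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:exist} implies that a $4$-manifold containing any sphere of nonzero self-intersection contains balls $B_{p,q}$ with $p$ arbitrarily large (Corollary~\ref{cor:inf}). Theorem~\ref{thm:bn}(3) says that for $m\le-2$, Khodorovskiy's two families contain all the $B_n$ that embed without $3$-handles. We do not obtain a classification of all embeddings. The hypothesis on $3$-handles cannot be dropped from Theorem~\ref{thm:class}, and we do not decide the cases $k\ge2$ in Theorem~\ref{thm:bn}(2).

Section~\ref{sec:balls} describes the balls $B_{p,q}$, and section~\ref{sec:known} compares our results with earlier work. Theorem~\ref{thm:exist} is proved in section~\ref{sec:exist}. Section~\ref{sec:lattice} develops the obstruction used in sections~\ref{sec:class} and~\ref{sec:bn} to prove Theorems~\ref{thm:class} and~\ref{thm:bn}. Section~\ref{sec:three} discusses embeddings that need $3$-handles.

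\section{Description of the rational homology balls $B_{p,q}$}\label{sec:balls}

\subsection*{Handle decompositions}
Let $H=S^1\times D^2$ and $T=\partial H$. We write $(p,q)$ for the class $p[S^1\times *]+q[*\times\partial D^2]$ in $H_1(T)$, and call $p$ its \emph{winding number}. Take primitive classes $\gamma_i=(p_i,q_i)$, signs $d_i=\pm1$, and $0<t_1<\dots<t_k<1$. Let
\[M(\gamma_1^{d_1},\dots,\gamma_k^{d_k})\]
be obtained from $H\times[0,1]=S^1\times B^3$ by attaching a $2$-handle along each $\gamma_i\times\{t_i\}$, with framing $-d_i$ relative to $T\times\{t_i\}$. Its Kirby diagram consists of a dotted circle and torus knots on concentric tori, with framings $p_iq_i-d_i$ and linking numbers $p_iq_j$ for $i<j$. For $d\geq1$, the letter $\gamma^d$ stands for $d$ consecutive letters $\gamma^{1}$.

By definition $B_{p,q}=M((p,q)^1)$, and so $\overline B_{p,q}=M((p,q)^{-1})$. This manifold depends only on $|p|$ and on $\pm q$ modulo $p$, and $B_{1,q}=B^4$. Cutting $[0,1]$ between the $t_i$ shows that $M(\gamma_1^{d_1},\dots,\gamma_k^{d_k})$ contains disjoint copies of the $M(\gamma_i^{d_i})$.

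A collar of $T\times[0,1]$ together with the $2$-handles is an achiral Lefschetz fibration $E\to D^2$ with fiber $T$. The manifold $M$ is $E$ with $H\times[0,1]$ glued on over an arc of $\partial D^2$. Hence $M$ is unchanged by the Hurwitz move
\begin{equation}\label{eq:hurwitz}
(\gamma^{d},\gamma'^{\,d'})\longmapsto\bigl(\gamma'^{\,d'},(\tau_{\gamma'}^{d'}\gamma)^{d}\bigr),\qquad \tau_{\gamma'}(z)=z+\det(z,\gamma')\gamma',
\end{equation}
on adjacent letters. This move only changes the arcs from the critical values to the boundary, and it preserves the monodromy $\tau_{\gamma_k}^{d_k}\cdots\tau_{\gamma_1}^{d_1}$ (see \cite[\S8.2]{GS} and \cite{LP1}).

\begin{lem}\label{lem:bundle}
For $d,d'=\pm1$ and $j\in\Z$ we have $M((1,0)^{d},(1,j)^{d'})\cong V_{-d-d'-j}$.
\end{lem}

\begin{proof}
The attaching circles form the closure of a pure $2$-braid in $S^1\times S^2$, and every pure $2$-braid on the sphere is trivial. So cancelling the $1$-handle leaves an unknot. Its framing is $-d+(j-d')-2j$.
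\end{proof}

\subsection*{Strings}
For a string of integers $S=(s_1,\dots,s_r)$, let $\Lambda(S)$ be the lattice with basis $v_1,\dots,v_r$, where $v_i^2=s_i$, $v_i\cdot v_{i+1}=-1$, and the other products vanish. Write $\det S$ for its determinant, which is $1$ for the empty string. Put $I(S)=\sum(s_i-3)$. The symbol $2^{[j]}$ denotes $j$ consecutive twos.

If all $s_i\ge2$, then $S$ is the Hirzebruch--Jung continued fraction of some $A/A'$. The plumbing $C(S)$ of spheres with self-intersections $-s_i$ is bounded by $L(A,A')$. The dual string $S^*$ is the string of $A/(A-A')$. We have $\partial C(S^*)=-\partial C(S)$ and $I(S)+I(S^*)=-2$. By \cite{OS1}, the correction terms are given by
\begin{equation}\label{eq:sharp}
4d(\partial C(S),\mathfrak t)=\max\,(r-\xi^2),
\end{equation}
where $\xi$ ranges over the characteristic covectors of $\Lambda(S)$ that restrict to $\mathfrak t$.

For $\eps=\pm1$, let $\mathcal W_\eps$ be the set of strings of the fractions $p^2/(pq-\eps)$, with $0<q<p$ coprime. The corresponding lens space is $\eps\,\partial B_{p,q}$, and reversing the string replaces $q$ by $p-q$. By Wahl's recursion (see \cite[\S2]{PPS}) and duality, $\mathcal W_1$ and $\mathcal W_{-1}$ are generated from the \emph{seeds} $(4)$ and $(2,2,2)$ respectively by the operations
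\[\mathcal A(S)=(s_1+1,s_2,\dots,s_r,2),\qquad\mathcal B(S)=(2,s_1,\dots,s_{r-1},s_r+1).\]
In particular $I=2\eps-1$ on $\mathcal W_\eps$.

We will need Lisca's classification \cite[Theorem 6.4, Lemmas 7.1--7.3]{Li}; see also \cite[Lemma 5.1]{BBL}.

\begin{thm}[Lisca]\label{thm:lisca}
Let $R$ be a string of length $h\geq1$ with entries at least $2$. Suppose that $\Lambda(R)$ embeds in $\Z^h$ and $I(R)<0$. Then $I(R)\ge-3$. Moreover, either the fraction of $R$ has the form
\begin{equation}\label{eq:regular}
\ell^2/(\ell\nu\pm1)\quad\text{with }\gcd(\ell,\nu)\le2,
\end{equation}
or $R$ is, up to reversal, one of the following, with $i,j\ge0$:
\[
\begin{array}{lll}
\textup{(a)}&(2^{[j]},3,2+i,2+j,3,2^{[i]}),&I=-2;\\
\textup{(b)}&(2^{[j]},3+i,2,2+j,3,2^{[i]}),&I=-2;\\
\textup{(c)}&(2+j,2+i,3,2^{[j]},4,2^{[i]}),&I=-1;\\
\textup{(d)}&(2+j,2,3+i,2^{[j]},4,2^{[i]}),&I=-1;\\
\textup{(e)}&(3+j,2,3+i,3,2^{[j]},3,2^{[i]}),&I=-1.
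\end{array}
\]
\end{thm}

Note that $R$ has the form \eqref{eq:regular} if and only if $R^*$ does.

\section{Previously known embeddings of $B_{p,q}$}\label{sec:known}

Khodorovskiy's embeddings in $V_{-n-1}$ and $V_{-4}$ are instances of Theorem~\ref{thm:exist}(2), with $j=2$ and with $m=-4$ respectively. They were reproved and extended to linear plumbings by Park, Park and Shin \cite{PPS} and by Owens \cite{Ow1}. Using antiflips, Park, Shin and Urz\'ua \cite{PSU} found infinitely many pairs of balls in $V_m$ for each $m\le-4$. Their Mori sequence is the sequence $|x_j|$, and we claim no novelty for part (2) of Theorem~\ref{thm:exist}. They also showed that ``plainly simple'' embeddings come from antiflips. Theorem~\ref{thm:class} assumes nothing about the rational blow-up, and two further infinite families appear in it.

For $m=\pm1$ the problem is that of embedding in $\pm\C P^2$, and Theorem~\ref{thm:exist}(1) is then contained in work of Lisca and Parma \cite{LP1,LP2}. We use their horizontal decompositions. The new step is to replace one vanishing cycle by $|m|$ parallel copies, and then to remove the resulting chain of spheres. Golla and Owens \cite{GO} showed that every $B_{p,q}$ with $p$ odd embeds in $\overline{\C P^2}$.

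As for obstructions, Owens \cite{Ow2} applied Donaldson's theorem to balls in $\C P^2$. Jo, Park and Park \cite{JPP} combined it with correction terms for rational homology projective planes. Parts (1) and (2) of Theorem~\ref{thm:bn} use the same tools, and we do not claim the cases $m=\pm1$ as new. The proof of Theorem~\ref{thm:class} adapts Greene's changemaker method \cite{Gr} to knots in $\partial V_m$. It also uses the idea of cubiquity, due to Greene and Owens \cite{GrO}.

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

From here on we write
\[\mu=|m|,\qquad m=-\eps\mu,\qquad\eps=\pm1.\]

\begin{proof}[Proof of part (2)]
Let $\gamma_0=(1,0)$, $\gamma_1=(1,-m-2)$ and $\gamma_{j+1}=(m+2)\gamma_j-\gamma_{j-1}$. Then $\gamma_j=(x_j,q_j)$ for some $q_j$, and $\det(\gamma_{j-1},\gamma_j)=-m-2$. Thus $\gamma_{j+1}=-\tau_{\gamma_j}\gamma_{j-1}$. By \eqref{eq:hurwitz} and Lemma~\ref{lem:bundle},
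\[M(\gamma_{j-1}^1,\gamma_j^1)\cong M(\gamma_0^1,\gamma_1^1)\cong V_m.\]
The left side is $B_{x_j,q_j}$ with one $2$-handle attached, and $x_{j-1}q_j\equiv-(m+2)\pmod{x_j}$.
\end{proof}

\begin{proof}[Proof of part (1)]
Reversing orientation changes the sign of $m$ and exchanges $a$ and $b$. So we may take $m=-\mu$, provided we prove the statement about one $2$-handle for both balls. Equation \eqref{eq:markov} becomes
\begin{equation}\label{eq:markov2}
a^2-b^2+\mu c^2=\mu abc.
\end{equation}

\emph{A closed manifold.} Consider the word
\[\bigl((1,0)^1,\ (1,\mu)^{-1},\ (1,\mu+1)^\mu\bigr),\]
and label its letters by $a,b,c$ in this order. A direct computation shows that its monodromy is $\Phi(p,q)=(p,q+\mu p)$, which extends over $H$. So we can fill $\partial E$ with an $H$-bundle over $\partial D^2$ and get a closed manifold $X$.

Put the $\mu$ critical values of the letter $c$ in a small disk, and move them as a block in all Hurwitz moves. Over this disk, consecutive critical points are joined by a chain $\Sigma$ of $\mu-1$ matching spheres of self-intersection $-2$. If $\mu=1$, let $\Sigma$ be the critical point. Neither $X$ nor $\Sigma$ depends on the choice of arcs. For each word $(\gamma_1^{d_1},\gamma_2^{d_2},\gamma_3^{d_3})$ reached by Hurwitz moves, cutting $D^2$ along an arc gives
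\begin{equation}\label{eq:split}
X=M(\gamma_1^{d_1},\gamma_2^{d_2})\cup M(\gamma_3^{d_3})=M(\gamma_1^{d_1})\cup M(\gamma_2^{d_2},\gamma_3^{d_3}).
\end{equation}

If $\gamma$ has winding number $\pm1$, then $M(\gamma^\mu)$ is a regular neighborhood $N(\Sigma)$ of $\Sigma$. Applying this and Lemma~\ref{lem:bundle} to the initial word, we find
\[X\setminus\operatorname{int}N(\Sigma)\cong V_{-\mu}.\]
For every word reached, the pieces $M(\gamma^{\pm1})$ belonging to the letters $a$ and $b$ are disjoint from each other and from $\Sigma$. They therefore embed disjointly in $V_{-\mu}$.

\emph{The effect of Hurwitz moves.} Write $\gamma_i=(p_i,q_i)$, and note that $d_1d_2d_3=-\mu$. The initial word satisfies
\begin{equation}\label{eq:dets}
\det(\gamma_1,\gamma_2)=d_3p_3,\quad\det(\gamma_2,\gamma_3)=d_1p_1,\quad\det(\gamma_3,\Phi\gamma_1)=d_2p_2.
\end{equation}
These relations persist when we change the signs of two of the $\gamma_i$. They also persist under the rotation $(\gamma_1,\gamma_2,\gamma_3)\mapsto(\gamma_2,\gamma_3,\Phi\gamma_1)$, which is a product of two Hurwitz moves.

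Now consider the move to $(\gamma_2,\gamma_1',\gamma_3)$, where $\gamma_1'=-\tau_{\gamma_2}^{d_2}\gamma_1=-\gamma_1-d_2d_3p_3\gamma_2$. The new winding number is $p_1'=(\mu/d_1)p_2p_3-p_1$. Using $\det(\gamma_3,\Phi\gamma_i)=\det(\gamma_3,\gamma_i)+\mu p_ip_3$, we get
\[\det(\gamma_2,\gamma_1')=d_3p_3,\quad\det(\gamma_1',\gamma_3)=d_2p_2,\quad\det(\gamma_3,\Phi\gamma_2)=d_1p_1'.\]
So \eqref{eq:dets} persists here too.

Let $a,b,c$ now denote the winding numbers of the letters with those labels. Starting from $(1,1,1)$, we can realize the changes of two signs and the mutations
\[a\mapsto a'=\mu bc-a,\qquad b\mapsto b'=-\mu ac-b,\qquad c\mapsto c'=ab-c.\]
If the letters $a$ and $b$ are $(a,q)$ and $(b,q')$, then \eqref{eq:dets} gives $qc\equiv\pm b\pmod a$ and $q'c\equiv\pm a\pmod b$.

\emph{All solutions are reached.} These operations preserve \eqref{eq:markov2} and the condition $\gcd(a,b)=1$. In a given orbit of such solutions, take one with $|a|+|b|+|c|$ minimal. Clearly $b\ne0$. If $a=0$, then $\mu=|b|=|c|=1$ and $|a'|=1$. If $|a|=|b|=1$, then $c\in\{0,ab\}$. In both cases the orbit contains $(1,1,1)$.

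Otherwise $ab\neq0$ and $|a|\ne|b|$. Since $\mu cc'=a^2-b^2$ and $|c|\le|c'|$, we have $\mu c^2\le|a^2-b^2|$. If $|a|>|b|$, then $|aa'|=|\mu c^2-b^2|<a^2$. If $|b|>|a|$, then $cc'<0$ and $c+c'\neq0$, so $|c|<|c'|$ and $|bb'|=a^2+\mu c^2<b^2$. Either case contradicts minimality.

\emph{The complement of a ball.} Rotate the word so that the letter $a$ comes first. By \eqref{eq:split}, the complement of $B_{a,q}$ in $X$ is the manifold $M'$ given by the other two letters. If $|c|=1$, then $M'$ is $N(\Sigma)$ with the $2$-handle of the letter $b$ attached. If $|b|=1$, that handle cancels the $1$-handle, and $M'$ is $B^4$ with handles attached along $\mu$ parallel copies of a knot. Sliding each copy over the next again shows that $M'$ is $N(\Sigma)$ with one $2$-handle attached.

In both cases the complement of $B_{a,q}$ in $V_{-\mu}$ is a cobordism with a single $2$-handle. The same argument applies to $\overline B_{b,q'}$ when $|a|=1$ or $|c|=1$.
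\end{proof}

\begin{cor}\label{cor:inf}
For every $m\neq0$, the manifold $V_m$ contains balls $B_{p,q}$ with $p$ arbitrarily large.
\end{cor}

\begin{proof}
Let $y_0=y_1=1$ and $y_{j+1}=\mu y_j+y_{j-1}$. The quantity $y_{j+1}^2-\mu y_{j+1}y_j-y_j^2$ alternates between $-\mu$ and $\mu$. Whenever it equals $m$, the triple $(y_{j+1},y_j,\eps)$ solves \eqref{eq:markov}.
\end{proof}

\section{Lattices obtained from embeddings of $B_{p,q}$}\label{sec:lattice}

Let $B=B_{p,q}$, with $p\geq2$, be embedded in the interior of $V_m$, and let $W=V_m\setminus\operatorname{int}B$.

\begin{lem}\label{lem:hom}
We have $m\neq0$, $\gcd(p,m)=1$ and $H_1(W)=0$. The group $H_2(W)$ is infinite cyclic, and its generator $w$ has self-intersection $mp^2$.
\end{lem}

\begin{proof}
The Mayer--Vietoris sequence reads
\[0\to H_2(W)\to H_2(V_m)\to\Z/p^2\to\Z/p\oplus H_1(W)\to0.\]
The last group is cyclic of order dividing $p^2$, so $H_1(W)=0$. Hence $H_2(W)$ has index $p$ in $H_2(V_m)$. Finally, $H_2(W,\partial W)\cong H^2(W)\cong\Z$ maps onto $H_1(\partial W)=\Z/p^2\oplus\Z/m$, which is therefore cyclic.
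\end{proof}

If $m>0$ we reverse the orientation of $W$, so that $W$ is always negative definite. Then $\partial W=Y\sqcup-L$, where $Y=\partial V_{-\mu}$, $L=\partial C(S)$, and $S=(s_1,\dots,s_r)\in\mathcal W_\eps$ is the string of $p^2/(pq-\eps)$. Form the closed negative definite manifold
\[Z=C(S)\cup W\cup C(2^{[\mu-1]}),\]
where the last piece is $B^4$ if $\mu=1$. By Donaldson's theorem \cite{Do}, the negative of its intersection form is the standard lattice $\Z^{\mu+r}$.

The two plumbings together span a primitive sublattice, because the quotient injects into $H_2(W,\partial W)\cong\Z$. Up to symmetries of the standard lattice, a chain of vectors of norm $2$ that spans a primitive sublattice has the form $e_1-e_2,e_2-e_3,\dots$. (The only other such chain, $e_1-e_2,\ e_2-e_3,\ -e_1-e_2$, is not primitive.) Hence the orthogonal complement of $\Lambda(2^{[\mu-1]})$ is $\Z f\oplus\Z^r$, where $f$ is a sum of $\mu$ basis vectors. We let $e_1,\dots,e_r$ be the other basis vectors.

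The lattice $\Lambda(S)$ is primitive of corank one in $\Z f\oplus\Z^r$. So there is a primitive vector $(\ell,\sigma)\in\Z\oplus\Z^r$ with
\begin{equation}\label{eq:lattice}
\Lambda(S)=\{\lambda f+z:\ \lambda\ell+\sigma\cdot z=0\},\qquad p^2=\ell^2+\mu\,\sigma\cdot\sigma.
\end{equation}
The second formula comes from computing the determinant. Together with Lemma~\ref{lem:hom} it gives $\gcd(\ell,\mu)=1$, so we may take $w=\ell f+\mu\sigma$. Since $\Lambda(S)$ has no unit vectors, $\ell$ and the $\sigma_i$ are nonzero. We choose signs so that they are positive.

A vector of positive integers is a \emph{changemaker} if its subset sums, including $0$, form an interval of integers. In particular it has an entry equal to $1$.

\begin{prop}\label{prop:cm}
Suppose that the embedding is without $3$-handles. If $\mu\ge2$, then $\sigma$ is a changemaker. If $\mu=1$, then $(\ell,\sigma)$ is a changemaker.
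\end{prop}

\begin{proof}
Label each spin$^c$ structure on $W$ by $\chi=\langle c_1,w\rangle$, which determines it. Put
\[g(\chi)=d(Y,\chi)+\frac14\Bigl(\frac{\chi^2}{\mu p^2}-1\Bigr),\qquad\Delta(\chi)=g(\chi)-d(L,\chi).\]
Applying \eqref{eq:sharp} to both plumbings gives
\[4\Delta(\chi)=\min\{\xi^2:\ \xi\in\Z^{\mu+r}\text{ characteristic},\ \xi\cdot w=\chi\}-(\mu+r).\]
So $\Delta\ge0$, with equality exactly when $\chi=\xi\cdot w$ for some $\xi\in\{\pm1\}^{\mu+r}$. We claim that in each progression $\chi_0+2\mu\Z$ the zeros of $\Delta$ are consecutive.

The positive definite cobordism $\overline W$ from $Y$ to $L$ has only $2$-handles and $3$-handles. By duality and Lemma~\ref{lem:hom}, $H_2(W,Y)\cong\Z$ and $H_3(W,Y)=0$. After handle slides, one $2$-handle generates $H_2(W,Y)$, and we attach it first. Its attaching circle $K$ generates $H_1(Y)=\Z/\mu$. The remaining handles form an integral homology cobordism from the surgered manifold $Y'$ to $L$. So we may compute $d(L,\chi)$ on $Y'$, which is a positive integral surgery on $K$.

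We use the mapping cone formula \cite[Theorem 6.1]{OS2}, with the gradings stated in \cite[\S1.1]{HL}. In the notation of the latter, $d=\mu$, $k=p^2$ and $2ds-k=\chi$. The formula gives complexes $A_\chi$ and $B_\chi\simeq CF^+(Y,\chi)$, and maps
\[A_\chi\to B_\chi,\qquad A_\chi\to B_{\chi+2p^2}\]
of degree $-1$. The cone of their sum over $\chi+2p^2\Z$ computes $HF^+(Y',\chi)$. Since $Y$ is an L-space, $H_*(B_\chi)$ is a single tower, and its bottom has grading $g(\chi)-1$.

On towers, the two maps are multiplication by powers $U^{\mathsf v(\chi)}$ and $U^{\mathsf h(\chi)}$. Thus the tower in $H_*(A_\chi)$ starts in grading
\begin{equation}\label{eq:bottom}
g(\chi)-2\mathsf v(\chi)=g(\chi+2p^2)-2\mathsf h(\chi).
\end{equation}
The step $\chi\mapsto\chi+2\mu$ keeps the spin$^c$ structure on $Y$ and raises the Alexander grading $s$ by one. Since $A_\chi=C\{\max(i,j-s)\geq0\}$, the usual factorizations through quotient complexes show that $\mathsf v$ does not increase and $\mathsf h$ does not decrease under this step.

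As in \cite{NW}, the map defining the truncated cone is onto in homology, so $HF^+(Y',\chi)$ is its kernel. A nonzero element of large grading in the kernel has a nonzero component in each tower. It survives multiplication by powers of $U$ as long as one of these components does. Therefore $d(Y',\chi)$ is the minimum of \eqref{eq:bottom} over $\chi+2p^2\Z$. Equivalently, $\Delta=\max_{i\in\Z}\phi_i$, where
\[
\phi_i(\chi)=\begin{cases}g(\chi)-g(\chi+2ip^2)+2\mathsf v(\chi+2ip^2),&i\ge0,\\
g(\chi)-g(\chi+2(i+1)p^2)+2\mathsf h(\chi+2ip^2),&i<0.\end{cases}
\]
Under $\chi\mapsto\chi+2\mu$, the difference $g(\chi)-g(\chi+2jp^2)$ changes by $-2j$. So along each progression, $\phi_i$ is nonincreasing for $i\geq0$ and nondecreasing for $i<0$. The set $\{\Delta\le0\}$ is thus an intersection of intervals, which proves the claim.

The zeros of $\Delta$ are the numbers $\mu\ell+\mu\sum\sigma_j-2(i\ell+\mu s)$, where $0\le i\le\mu$ and $s$ is a subset sum of $\sigma$. For $\mu=1$, the claim says that $(\ell,\sigma)$ is a changemaker. For $\mu\ge2$, we have $i\ell+\mu s\equiv\ell\pmod\mu$ only when $i=1$. The claim for this progression says that $\sigma$ is a changemaker.
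\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

Theorem~\ref{thm:exist} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Assume (1) and keep the notation of section~\ref{sec:lattice}, so that $\sigma$ is a changemaker. Our hypothesis on $m$ gives
\begin{equation}\label{eq:range}
\mu\ge4,\qquad I(S)-\mu=2\eps-1-\mu\le-4.
\end{equation}
We first determine the position of $f$ and split the proof into two cases. Each case then leads to Diophantine equations, which we solve by descent.

\begin{lem}\label{lem:one}
Exactly one of $v_1,\dots,v_r$ has a nonzero $f$-coefficient, and this coefficient is $\pm1$.
\end{lem}

\begin{proof}
A nonzero vector is \emph{irreducible} if it is not a sum $z'+z''$ of nonzero lattice vectors with $z'\cdot z''\geq0$. The irreducible vectors of $\Lambda(S)$ are the intervals $\pm(v_i+\dots+v_{i'})$ \cite[Corollary 3.5]{Gr}. Order the entries of $\sigma$ increasingly. By \cite[Lemma 3.13]{Gr}, the lattice $\sigma^\perp\subset\Z^r$ has a basis of irreducible vectors $z_2,\dots,z_r$, each of the form
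\[z_j=-e_j+\sum_{i\in J_j}e_i\quad\text{or}\quad z_j=-e_j+2e_1+e_2+\dots+e_{j-1},\]
where $J_j\subset\{1,\dots,j-1\}$.

Suppose that $z_j=z'+z''$ in $\Lambda(S)$, and that $z'$ has nonzero $f$-coefficient. The $f$-coordinate contributes at most $-\mu$ to $z'\cdot z''$. The $e_1$-coordinate contributes at most $1$, and each other coordinate at most $0$. Hence $z'\cdot z''\le1-\mu<-1$.

It follows that $z_j$ is irreducible in $\Lambda(S)$ as well, and so is an interval. Cutting this interval anywhere gives $z'\cdot z''=-1$, so every $v_i$ in it has zero $f$-coefficient. The $z_j$ span a lattice of rank $r-1$, so at least $r-1$ of the $v_i$ have zero $f$-coefficient. The last one has coefficient $\pm1$, because $f-\ell e_1\in\Lambda(S)$.
\end{proof}

Let $v_t$ be this vector, and let $u_i$ be the projection of $v_i$ to $\Z^r$. By \eqref{eq:lattice}, the $u_i$ form a basis of the index $\ell$ sublattice
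\[\{z\in\Z^r:\ \sigma\cdot z\equiv0\bmod\ell\}.\]
This sublattice is $\Lambda(S')$, where $S'$ is $S$ with $s_t$ replaced by $s_t-\mu$. We have $\sigma\cdot u_t=\pm\ell$, and $\sigma\cdot u_i=0$ for $i\neq t$. Put $x=\det(s_1,\dots,s_{t-1})$ and $y=\det(s_{t+1},\dots,s_r)$. Comparing $\det S$ with $\det S'$ gives
\begin{equation}\label{eq:xy}
p^2=\ell^2+\mu xy.
\end{equation}

\begin{lem}\label{lem:cases}
After possibly reversing $S$, either $\ell=1$ or $t=1$.
\end{lem}

\begin{proof}
By \eqref{eq:range} we have $I(S')\le-4$, so Theorem~\ref{thm:lisca} forces $s_t-\mu=1$. Blow down this entry: split the unit vector off both $\Lambda(S')$ and $\Z^r$, and add it to its neighbors. Repeat until no entry $1$ remains. At each stage there is at most one such entry, since a positive definite string has no two adjacent ones.

We end with a possibly empty string $R$ with entries at least $2$, and splittings
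\[\Z^r=\Omega\oplus\Omega^\perp,\qquad\Lambda(S')=\Omega\oplus\Lambda(R).\]
Here $\Omega$ is a coordinate sublattice, spanned by a set of consecutive $u_i$ that includes $u_t$. The index of $\Lambda(R)$ in $\Omega^\perp$ is $\ell$. If $R$ is empty then $\ell=1$, so assume that it is not.

Blowing down an interior entry preserves $I$, whereas $I(R)\ge-3$. So the process must reach an end of the string. After reversal, $\Omega$ is spanned by $u_1,\dots,u_k$ for some $k\ge t$.

The $\Omega$-component of $\sigma$ pairs with $u_1,\dots,u_k$ to give multiples of $\ell$. Its entries are therefore divisible by $\ell$.

The first basis vector of $\Lambda(R)$ is $\rho=u_{k+1}+u_k^*$, where $u_k^*\in\Omega$ is dual to $u_k$. Since $\Omega$ is unimodular, the coefficient of $u_t$ in $u_k^*$ is $x$. So $\sigma\cdot\rho=\pm\ell x$, while $\sigma$ is orthogonal to the other basis vectors of $\Lambda(R)$. The $\Omega^\perp$-component of $\sigma$ is thus $\pm x\ell\rho^*$, where $\rho^*$ is dual to $\rho$. The vector $\ell\rho^*$ is integral, because $\Lambda(R)$ has index $\ell$. So the entries of this component are divisible by $x$.

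Since $\sigma$ has an entry $1$, either $\ell=1$ or $x=1$. The latter means that $t=1$.
\end{proof}

\subsection*{The case $\ell=1$}
In the discriminant group $\Z/p^2$ of $\Lambda(S)$, the dual basis satisfies $v_t^*=xv_1^*=yv_r^*$ and $v_1^*=(pq-\eps)v_r^*$, and $v_r^*$ is a generator. So $y\equiv x(pq-\eps)\pmod{p^2}$. In other words,
\[x+\eps y=\theta p\quad\text{with}\quad\theta\equiv\eps qx\pmod p.\]
Expanding $\det S'=1$ along row $t$ shows that $\gcd(x,y)=1$, and so $\gcd(x,\theta)=1$. By \eqref{eq:xy}, the pair $(a,c)=(p,x)$ solves
\begin{equation}\label{eq:pell}
1-a^2=m\,c\,(\theta a-c),\qquad\gcd(c,\theta)=1.
\end{equation}

The moves $c\mapsto c'=\theta a-c$ and $a\mapsto a'=-m\theta c-a$ preserve \eqref{eq:pell}. Take a solution with $|a|+|c|$ minimal; note that $a\neq0$. Suppose that $|a|\ge2$. Then $\mu c^2\le\mu|cc'|=a^2-1$, so
\[|aa'|=|1-mc^2|\le a^2.\]
By minimality equality holds, which requires $m<0$ and $c=c'$. Then $a$ divides $2c$ and is coprime to $c$. So $|a|=2$ and $\mu=3$, contrary to \eqref{eq:range}.

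Hence $|a|=1$ and $cc'=0$. By minimality $c=0$, and so $\theta=\pm1$. Therefore $(p,1,\theta x)$ solves \eqref{eq:markov}, and $qx\equiv\pm1\pmod p$. Thus $B_{p,q}$ lies in the family with $b=1$.

\subsection*{The case $t=1$ and $\ell\ge2$}
Now $y=pq-\eps$ and $p^2=\ell^2+\mu y$. In particular $\ell^2\equiv\eps\mu\pmod p$, so $\gcd(p,\ell)=1$. Writing $R=(r_1,\dots,r_h)$, we have
\begin{equation}\label{eq:SR}
S=(\mu+1,2^{[k-1]},r_1+1,r_2,\dots,r_h),\qquad y=k\ell^2+\det(r_2,\dots,r_h).
\end{equation}

\begin{lem}\label{lem:dual}
The lattice $\Lambda(R^*)$ embeds in the standard lattice of the same rank.
\end{lem}

\begin{proof}
Since $u_1$ is a unit vector, $\ell$ is an entry of $\sigma$. So the subset sums of the changemaker $\sigma$ meet every residue class modulo $\ell$. The entries belonging to $\Omega$ are multiples of $\ell$ and can be omitted from these sums. Thus every coset of $\Lambda(R)$ in $\Omega^\perp=\Z^h$ contains a vector with entries in $\{0,1\}$.

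The characteristic vectors of $\Z^h$ determine a set $\mathcal O$ of spin$^c$ structures on $\partial C(R)$. This set is an orbit of the subgroup $G\subset\Z/\ell^2$ of order $\ell$. By the previous paragraph, each member of $\mathcal O$ is represented by a vector in $\{\pm1\}^h$. So $d=0$ on $\mathcal O$, by \eqref{eq:sharp}.

Let $h^*$ be the length of $R^*$, and let $\Gamma$ be the preimage of $G$ in the dual lattice of $\Lambda(R^*)$. The linking form vanishes on $G$, so $\Gamma$ is integral and unimodular. The characteristic covectors of $\Lambda(R^*)$ that restrict into $\mathcal O$ form a coset $\xi+2\Gamma$. Covectors with the same restriction have congruent norms modulo $8$. So by \eqref{eq:sharp}, all norms in this coset are at least $h^*$ and are congruent to $h^*$ modulo $8$.

The congruence says that $\xi\cdot z\equiv z^2\pmod2$ for all $z\in\Gamma$. Thus $\xi+2\Gamma$ is the set of characteristic vectors of $\Gamma$. By Elkies' theorem \cite{El}, a positive definite unimodular lattice with no characteristic vector of norm less than its rank is standard.
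\end{proof}

\begin{lem}\label{lem:regular}
We have $y=\ell\nu+\eta$, where $\eta=\pm1$, $\nu>0$ and $\gcd(\ell,\nu)\le2$.
\end{lem}

\begin{proof}
By \eqref{eq:SR} it suffices to show that $R$ has the form \eqref{eq:regular}. Suppose that it does not. At least one of $I(R)$ and $I(R^*)$ is negative. By Lemma~\ref{lem:dual} and Theorem~\ref{thm:lisca}, whichever of $R$ and $R^*$ has negative $I$ is one of the strings (a)--(e), up to reversal.

The string $S$ begins with $\mu+1$ and has another entry greater than $2$. So $S=\mathcal A^{\mu-1}\mathcal B^i(S_1)$ for some $i\geq1$, where $S_1$ is either the seed or of the form $\mathcal A(S_2)$ with $S_2\in\mathcal W_\eps$.

If $S_1$ is the seed, then $R=(r_1,2^{[\mu-1]})$. In this case $R$ and $R^*$ each have at most one entry greater than $2$, whereas (a)--(e) each have at least two.

So $S_1=\mathcal A(S_2)$. Comparing with \eqref{eq:SR} and using \eqref{eq:range}, we obtain
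\[R=(S_2,k+2,2^{[\mu-1]}),\qquad k=I(R)-(2\eps-1-\mu)\ge I(R)+4.\]
In particular $R$ ends with at least three twos. There are three possibilities.

If $I(R)=-1$, then $k+2\ge5$. But in (c)--(e), a run of three or more twos at an end is adjacent to a $3$ or a $4$.

If $I(R)\le-2$, then $R$ is (a) or (b), and $k+2\geq4$. This forces $R=(2^{[i]},3,2+j,2,3+i,2^{[j]})$ with $i\geq1$, and so $S_2=(2^{[i]},3,2+j,2)$. But the only string of $\mathcal W_{\pm1}$ that begins and ends with $2$ is $(2,2,2)$.

If $I(R)\ge0$, then $R^*$ is (a) or (b), and $k\geq4$. By Riemenschneider's point rule, $R^*$ ends with $(2^{[k-1]},\mu+1)$. But in (a) and (b), an end entry greater than $3$ occurs only in $(3+i,2,2,3,2^{[i]})$, where it is adjacent to just two twos.
\end{proof}

It remains to solve
\[p^2-\ell^2=\mu y,\qquad y=pq-\eps=\ell\nu+\eta.\]

\emph{Suppose that $\eta=-\eps$.} Then $pq=\ell\nu$, so $q=\theta\ell$ for some $\theta\ge1$. Hence $F(p,\ell)=m$, where $F(a,b)=a^2-\mu\theta ab-b^2$. Take coprime $a,b$ with $|F(a,b)|=\mu$ and $|a|+|b|$ minimal. Then $ab\neq0$. Using $(a,b)\mapsto(b,-a)$, we may assume that $|a|\ge b>0$.

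Put $a'=\mu\theta b-a$, so that $F(a,b)=F(a',b)=-aa'-b^2$. If $a>0$, minimality gives $a'\ge a$, and then
\[\mu=aa'+b^2\ge a+a'\ge\mu\theta.\]
If $a<0$, then $\mu=\mu\theta|a|b+a^2-b^2\geq\mu\theta$. In both cases $\theta=1$. So $q=\ell$, and $(p,\ell,\eps)$ solves \eqref{eq:markov}. Thus $B_{p,q}$ lies in the family with $c=\pm1$.

\emph{Suppose that $\eta=\eps$.} Then
\[p(2p-\mu q)=p^2+\ell^2+m=\ell(2\ell+\mu\nu).\]
Since $\gcd(p,\ell)=1$, there is an integer $\delta>0$ with
\begin{equation}\label{eq:delta}
2p-\mu q=\delta\ell,\qquad2\ell+\mu\nu=\delta p.
\end{equation}
We have $\gcd(p,\mu q)=1$ and $\gcd(\ell,\mu\nu)\le2$. So the coprime pair $(a,b)=(p,\ell)$ satisfies
\begin{gather*}
\delta ab-a^2-b^2=m,\qquad\mu\mid\delta b-2a,\qquad\mu\mid\delta a-2b,\\
\gcd(a,\delta)\le2,\qquad\gcd(b,\delta)\le2.
\end{gather*}
These conditions are preserved by exchanging $a$ and $b$, by negating both, and by $a\mapsto a'=\delta b-a$. For the last move, note that $\delta a'-2b=\delta(\delta b-2a)+(\delta a-2b)$. In the orbit of $(p,\ell)$, take a pair with $|a|+|b|$ minimal and $|a|\ge b>0$.

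If $a<0$, then $m<0$ and $a^2+b^2+\delta|a|b=\mu\le2|a|+\delta b$. This forces $(a,b)=(-1,1)$ and $\delta=-m-2$.

If $a>0$, then minimality gives $\delta b-2a\geq0$, and so
\[\mu=m=a(\delta b-2a)+a^2-b^2.\]
If $\delta b=2a$, then $a$ divides $\delta$, so $a\le2$ and $\mu\le3$, which is excluded. Hence $\delta b-2a\ge\mu$. This forces $(a,b)=(1,1)$ and $\delta=m+2$.

In either case, $p$ and $\ell$ are the absolute values of two consecutive terms of the sequence $x_j$. Since $|m+2|\ge3$, the numbers $|x_j|$ increase for $j\geq1$. So $p=|x_j|$ and $\ell=|x_{j-1}|$ for some $j$. Multiplying the first equation of \eqref{eq:delta} by $\ell$ and using $\ell^2\equiv\eps\mu$ gives $q\ell\equiv\pm(m+2)\pmod p$. Thus $B_{p,q}$ is one of the balls of Theorem~\ref{thm:exist}(2). This completes the proof of Theorem~\ref{thm:class}. \qed

\section{Proof of Theorem~\ref{thm:bn}}\label{sec:bn}

\begin{proof}
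\emph{Existence.} In Theorem~\ref{thm:exist}(2) we have $x_2=m+1$, which gives $B_n\hookrightarrow V_{-1\pm n}$. For $m=-4$ we have $|x_j|=2j-1$ and $q\equiv\pm1$, which gives all odd $n$. For $m=1$, the term $x_3=5$ gives $B_5$. The solution $(3,2,1)$ of \eqref{eq:markov} gives $B_3\hookrightarrow V_{-1}$. In all these cases the complement is a single $2$-handle. Finally, a conic gives $V_{-4}\hookrightarrow V_{-1}$, so $B_n\hookrightarrow V_{-1}$ for all odd $n$.

\emph{Even $p$.} By Lemma~\ref{lem:hom}, $\mu$ is odd, $H_1(W)=0$, and the intersection form of $W$ is even. So $W$ is spin. A spin cobordism between L-spaces with $b_1=b_2^-=0$ and $b_2^+=1$ lowers the correction term by exactly $1/4$; this is \cite[Lemma 2.7]{LMV}, which rests on work of F.~Lin. We apply it to $\overline W$.

The unique spin structure on $Y$ extends over $C(2^{[\mu-1]})$, so it has $4d=1-\mu$. Hence $4d(L,\mathfrak t)=-\mu$ for a spin structure $\mathfrak t$ on $L$. In the original orientation this reads
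\[m=4d(\partial B_{p,q},\mathfrak t).\]
There are two spin structures on $\partial B_{p,q}$, and hence at most two values of $m$. For $B_n$, these must be the two values $-1\pm n$ found above. This proves (1), and also (3) for even $n$.

\emph{Odd $n$.} Here $S=(n+1+\eps,2^{[r-1]})$ with $r=n-\eps\ge2$. The vectors $v_2,\dots,v_r$ have norm $2$. If $\mu\ge2$ they lie in $\Z^r$; for $\mu=2$, this is because $f$ pairs evenly with every vector. By primitivity we may choose the basis so that $v_{i+1}=e_i-e_{i+1}$. If $\mu=1$, we let $f$ be the basis vector that they do not use. Then
\[v_1=kf+\beta(e_1+\dots+e_r)-e_1\]
for some integers $k$ and $\beta$. We have $k\ne0$, because $\Lambda(S)$ is primitive and is not $\Z^r$. Taking norms gives
\[k^2\mu=n+\eps+2\beta-\beta^2(n-\eps).\]
For $n\geq3$ the right side is positive in only two cases. Up to signs, they are as follows:
\begin{itemize}
\item $\beta=0$ and $k^2m=-1-\eps n$, with $\ell=1$ and $\sigma=(k,\dots,k)$;
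\item $\beta=1$ and $k^2m=-4$, with $\ell=n-2$ and $\sigma=(k,\dots,k)$.
\end{itemize}
This proves (2).

Now suppose that the embedding is without $3$-handles and that $|k|\geq2$. By Proposition~\ref{prop:cm} we have $\mu=1$, $\ell=1$ and $|k|=2$. In the first case $n+\eps=4$, so $(n,m)$ is $(3,-1)$ or $(5,1)$. In the second case $(n,m)=(3,-1)$. This proves (3).
\end{proof}

\section{Embeddings that need $3$-handles}\label{sec:three}

Theorem~\ref{thm:bn} shows that for odd $n\ge5$ the ball $B_n$ embeds in $V_{-1}$, but never without $3$-handles. The same happens in the range of Theorem~\ref{thm:class}. For $m=-5$, the three families begin as follows:
\[
\begin{array}{ll}
b=1:&B_{4,1},\ B_{11,4},\ B_{29,11},\ \dots\\
c=\pm1:&B_{4,1},\ B_{31,6},\ B_{109,21},\ \dots\\
p=|x_j|:&B_{4,1},\ B_{11,2},\ B_{29,5},\ \dots
\end{array}
\]
The solution $(209,6,7)$ of \eqref{eq:markov} gives $B_{209,29}\hookrightarrow V_{-5}$. This ball lies in none of the three families. Indeed, neither $c(209-c)=8736$ nor $b(b\pm1045)=43686$ has an integer solution, and the sequence $|x_j|$ passes from $199$ to $521$. So every embedding of $B_{209,29}$ in $V_{-5}$ needs a $3$-handle.

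Two questions remain open. The first is to extend Theorem~\ref{thm:class} to the nonzero $m$ with $-4\le m\le3$. The second is to classify the balls that embed when $3$-handles are allowed. For the balls $B_n$, the second question is reduced by Theorem~\ref{thm:bn} to the pairs with $n$ odd and $k^2m=-1\pm n$, $k\geq2$. For instance, we do not know whether $B_7$ embeds in $V_{-2}$.

\begin{thebibliography}{LMV}
\bibitem[BBL]{BBL} K. L. Baker, D. Buck and A. G. Lecuona, \emph{Some knots in $S^1\times S^2$ with lens space surgeries}, arXiv:1302.7011.
\bibitem[Do]{Do} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. 26 (1987).
\bibitem[El]{El} N. D. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. 2 (1995).
\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. 46 (1997).
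\bibitem[GO]{GO} M. Golla and B. Owens, \emph{The Farey tree and embeddings of lens spaces and rational balls in $\C P^2$}, arXiv:2512.09183.
\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem[Gr]{Gr} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. 177 (2013).
\bibitem[GrO]{GrO} J. E. Greene and B. Owens, \emph{Alternating links, rational balls, and tilings}, preprint, 2022.
\bibitem[HL]{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.
\bibitem[JPP]{JPP} W. Jo, J. Park and K. Park, \emph{Algebraic Montgomery--Yang problem and smooth obstructions}, preprint, 2024.
\bibitem[Kh]{Kh} T. Khodorovskiy, \emph{Smooth embeddings of rational homology balls}, arXiv:1212.4391.
\bibitem[LMV]{LMV} T. Lidman, A. H. Moore and M. Vazquez, \emph{Distance one lens space fillings and band surgery on the trefoil knot}, arXiv:1710.07418.
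\bibitem[Li]{Li} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. 11 (2007).
\bibitem[LP1]{LP1} P. Lisca and A. Parma, \emph{Horizontal decompositions, I}, arXiv:2205.00482.
\bibitem[LP2]{LP2} P. Lisca and A. Parma, \emph{Horizontal decompositions, II}, arXiv:2302.14606.
\bibitem[NW]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).
\bibitem[Ow1]{Ow1} B. Owens, \emph{Equivariant embeddings of rational homology balls}, arXiv:1707.00928.
\bibitem[Ow2]{Ow2} B. Owens, \emph{Smooth, nonsymplectic embeddings of rational balls in the complex projective plane}, arXiv:1906.05913.
\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).
\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).
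\bibitem[PPS]{PPS} H. Park, J. Park and D. Shin, \emph{Smoothly embedded rational homology balls}, arXiv:1508.03724.
\bibitem[PSU]{PSU} H. Park, D. Shin and G. Urz\'ua, \emph{Simple embeddings of rational homology balls and antiflips}, arXiv:1904.04927.
\end{thebibliography}

\end{document}
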